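\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pp}[Thm]{Proposition}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rm}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem*{DynA}{The dynamics (A)}
\newtheorem*{AssE}{Assumption (E1)}
\newtheorem*{AssR}{Assumption (R)}
\newtheorem*{AssC}{Potential conditions (C0)}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Optimal rates for singular degenerate Kolmogorov equations]{A damped wave dilation with optimal rates of convergence for singular degenerate Kolmogorov equations and applications}
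\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A25; Secondary 47D07, 47A20, 60J60}
\keywords{Ergodicity; Hypocoercivity; Optimal rate of convergence; Dilation; Langevin dynamics; Singular potentials; Fiber lay-down}

\begin{abstract}
Grothaus and Stilgenbauer proved a rate of convergence for the time averages of degenerate diffusions with singular coefficients. We show that, under a velocity reversal symmetry which holds in both of their applications, the semigroup is a compression of the solution operator of a damped wave equation. Its norm and the variance of its time averages are therefore dominated, at every time, by those of a single damped harmonic oscillator. Their ergodicity estimate turns out to be equivalent to exponential convergence in $L^2$, and their Kato-boundedness condition is replaced by a Poincar\'e type inequality which loses nothing in the rate, up to half the friction. For the Langevin dynamics with an $m$-strongly convex, possibly singular potential we obtain the optimal rate for every friction $\gamma$; it is $\sqrt m$ at $\gamma=2\sqrt m$. For $\gamma\ge2\sqrt m$ the bound is optimal at every time. Further applications concern Coulomb gases and the fiber lay-down process.
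\end{abstract}

\maketitle

\section{Introduction}

A degenerate Kolmogorov operator $L=S-A$ dissipates only in the velocity, through its symmetric part $S$. Relaxation in the position is produced by the antisymmetric part $A$. For such operators, possibly with singular coefficients, Grothaus and Stilgenbauer \cite[Theo.~2.5]{GS} proved
\begin{equation}\label{GSbound}
\Big\|\frac1t\int_0^tf(X_s)\dd s-\mu(f)\Big\|_{L^2(\mathbb P)}\le\sqrt2\Big(\frac{\kappa_1}{t}+\frac{\kappa_2}{\sqrt t}\Big)\|f-\mu(f)\|_{L^2(\mu)} ,
\end{equation}
abstracting the method of \cite{GK,CG}. They assume microscopic coercivity (E1), a Kato bound (E2) and macroscopic coercivity (E3). In \cite[Rem.~2.8]{GS} they point out that their estimate does not seem to imply exponential convergence of the semigroup.

Much has been proved since, above all for the Langevin dynamics with potential $\Phi$ and friction $\gamma$. For singular potentials, exponential convergence is known in total variation \cite{HM,LM}, and in $L^2$ when $|\nabla^2\Phi|\le\varepsilon|\nabla\Phi|^2+C_\varepsilon$ for all $\varepsilon>0$ \cite{CHSG}. For convex $\Phi$ with Poincar\'e constant $m$, Cao, Lu and Wang \cite{CLW}, building on \cite{AAMN}, found a rate of the optimal order $\sqrt m$. Simpler proofs and explicit constants are given in \cite{FLL,EL}. The best rate known to us is that of Ye, Wang and Zhang \cite{YWZ}. For smooth $\Phi$ with $\nabla^2\Phi\ge\rho$, $\rho\le0$, it reads
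\begin{equation}\label{YWZrate}
\frac{m\gamma}{\gamma^2+2\sqrt{(\sqrt5-1)/2}\;\gamma\sqrt m+\frac{3+\sqrt5}2m-\rho},
\end{equation}
which is about $0.208\sqrt m$ for $\rho=0$ and the best $\gamma$. In the same setting they show that the relaxation time is comparable, up to universal factors, to $\gamma^{-1}$ plus the largest asymptotic variance. For general Markov processes, time averages are governed by the singular value gap \cite{Cha,Xu,EL}, which does not control the semigroup.

In this article we obtain exact statements in place of estimates up to constants. We keep (E1), add the symmetry under velocity reversal, and drop (E2) and (E3). A change of the spectral parameter then turns the resolvent of $L$ into a Nevanlinna function. This gives a substitute for the spectral theorem, in which damped harmonic oscillators take the place of the exponentials.

Several ingredients have predecessors. H\'erau, Hitrik and Sj\"ostrand \cite{HHS} used velocity reversal to show that small semiclassical eigenvalues are real. Bernard, Fathi, Levitt and Stoltz \cite{BFLS} combined it with Schur complements to bound $L^{-1}$. Our condition \eqref{PI} is a Schur complement condition, akin to the hypoelliptic Poincar\'e inequality of \cite{AAMN}. The test functions $v\cdot\nabla u$ and the use of Bochner's formula come from \cite{DMS,CLW}. Realizing dissipation inside a larger system is a classical idea, see \cite{FS}. The norm of the semigroup for quadratic potentials is computed in \cite{GM,ASS}. We have not found the dilation itself, or the resulting comparison theorems, in the literature.

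Section \ref{sec:results} states the results and Section \ref{sec:proofs} contains all proofs. The main results are the following.
\begin{itemize}
\item A dilation of the semigroup to a damped wave equation (Theorem \ref{T:dil}), giving optimal bounds for the semigroup and its time averages, and a criterion for the exact rate (Theorem \ref{T:main}).
\item The equivalence of \eqref{GSbound} with exponential convergence (Theorem \ref{T:erg}).
\item For the Langevin dynamics, a rate larger than \eqref{YWZrate} for all parameters and valid for singular potentials (Theorem \ref{T:lang}), and the optimal rate under strong convexity (Theorem \ref{T:convex}).
\item The transfer of rates from total variation to $L^2$ (Corollary \ref{C:tv}), and an example showing that (E2) cannot simply be omitted (Proposition \ref{P:counter}).
\end{itemize}

\section{Overview of the results}\label{sec:results}

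\subsection{The abstract method}\label{ss:abstract}

We work under the conditions called (A)' and (S)' in \cite{GS}, of which we need the following part.

\begin{DynA}
$(E,\mu)$ is a probability space, $H=L^2(E,\mu)$, and $D\subset H$ is a dense subspace. $(S,D)$ is symmetric and nonpositive, and $(A,D)$ is antisymmetric. $(T_t)_{t\ge0}$ is a $\mu$-invariant Markovian strongly continuous contraction semigroup on $H$. Its generator $L$ extends $(S-A,D)$, and $L^*$ extends $(S+A,D)$. Under $\mathbb P$, $(X_t)_{t\ge0}$ is a stationary continuous process associated with $(T_t)_{t\ge0}$.
\end{DynA}

\begin{AssE}[Microscopic coercivity]
$(S,D)$ is essentially selfadjoint. With $P$ the orthogonal projection onto the kernel of its closure, there is $\gamma>0$ such that $-(Sf,f)\ge\gamma\|(I-P)f\|^2$ for all $f\in D$.
\end{AssE}

\begin{AssR}[Velocity reversal]
There is a selfadjoint unitary operator $R$ on $H$ with $RD=D$, $RP=P$ and $T_t^*=RT_tR$ for all $t\ge0$.
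\end{AssR}

These three conditions are assumed throughout this subsection. The constant $\gamma$ is the $\Lambda_m$ of \cite{GS}, and we put $c=\gamma/2$. Let $P_\pm=\frac12(I\pm R)$, and call $f_\pm=P_\pm f$ the even and odd parts of $f$. Let $H_0=\{f\in H:\mu(f)=0\}$, and let $\|\cdot\|_0$ be the operator norm on $H_0$. The closed quadratic form of $-S$ is denoted by $\cE$. Spaces are complexified whenever spectra occur.

The model for everything below is the damped oscillator
\[
M_b=\begin{pmatrix}0&b\\-b&-\gamma\end{pmatrix},\qquad b\in\R .
\]
For a selfadjoint operator $K=\int b\,\mathsf E(\mathrm db)$ on a Hilbert space $\cK$, the operator $e^{tM_K}:=\int e^{tM_b}\,\mathsf E(\mathrm db)$ on $\cK\oplus\cK$ solves the damped wave equation $\ddot y+\gamma\dot y+K^2y=0$.

\begin{Thm}\label{T:dil}
There are a Hilbert space $\cK$, a selfadjoint operator $K$ on $\cK$ and an isometry $V\colon H_0\to\cK$ such that, with $\iota f=(Vf_+,Vf_-)$,
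\[
T_t=\iota^*\,e^{tM_K}\,\iota\quad\text{on }H_0\quad\text{for all }t\ge0 .
\]
\end{Thm}

For $0<\lambda\le c$, the oscillator with $b=b_\lambda:=\sqrt{\lambda(\gamma-\lambda)}$ has decay rate $\lambda$. Put $\delta=c-\lambda$ and $\theta=c\sinh(\delta t)/\delta$, read as $ct$ if $\delta=0$. The norm and the upper left entry of $e^{tM_{b_\lambda}}$ are
\[
n_\lambda(t)=e^{-ct}\big(\theta+\sqrt{1+\theta^2}\big),\qquad a_\lambda(t)=e^{-ct}(\cosh\delta t+\theta).
\]
In particular,
\[
n_\lambda(t)\le\min\Big\{\frac{\gamma}{\gamma-2\lambda},\,1+\gamma t\Big\}\,e^{-\lambda t}.
\]
Finally, for $0\le\ell\le c$ and even $f$ we set
\[
\cE_\ell(g)=\cE(g)-\ell\|g\|^2,\qquad
\cJ_\ell(f)=\sup\Big\{\frac{(f,Ag)^2}{\cE_\ell(g)}:\ 0\ne g\in D\text{ odd}\Big\}\in[0,\infty].
\]

\begin{Thm}\label{T:main}
For $0<\lambda\le\gamma/2$ the following are equivalent.
\begin{itemize}
\item[(a)] $\|T_t\|_0\le n_\lambda(t)$ for all $t\ge0$.
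\item[(b)] The closed span of the even $f\in H_0$ with $\limsup_{t\to\infty}t^{-1}\log|(T_tf,f)|\le-\lambda$ contains $PH_0$.
\item[(c)] The operator $L$ on $H_0$ has no spectrum in the real interval $(-\lambda,0]$.
\end{itemize}
They are implied by the inequality
\begin{equation}\label{PI}
\lambda\|f\|^2\le\cE(f)+\cJ_\lambda(f)\quad\text{for all even }f\in H_0\cap D(\cE),
\end{equation}
and are equivalent to it if $D$ is a core for $L$. If they hold, then for all $f\in H_0$ and $t>0$
\begin{equation}\label{averages}
\Big\|\frac1t\int_0^tf(X_s)\dd s\Big\|^2_{L^2(\mathbb P)}\le\frac2{t^2}\int_0^t(t-s)a_\lambda(s)\dd s\;\|f\|^2\le\frac{2\gamma}{\lambda(\gamma-\lambda)}\,\frac{\|f\|^2}t .
\end{equation}
\end{Thm}

For the Langevin dynamics with potential $b_\lambda^2x^2/2$, equality holds for every $t$ in (a) and, for $f=x$, in the first inequality of \eqref{averages}. So neither can be improved.

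Let $\lambda_*$ be the largest $\lambda\le c$ for which (a) holds, and $\lambda_*=0$ if there is none. By the theorem, $\lambda_*$ is the minimum of $\gamma/2$ and the true decay rate of $\|T_t\|_0$. For $f\in H_0$ define
\[
\sigma^2(f)=\liminf_{t\to\infty}\frac1t\,\mathbb E\Big[\Big(\int_0^tf(X_s)\dd s\Big)^2\Big],\qquad
\tau=\sup_{f\in H_0,\ \|f\|=1}\tfrac12\sigma^2(f).
\]

\begin{Thm}\label{T:erg}
We have $\lambda_*>0$ if and only if $\sigma^2(f)<\infty$ for every $f\in PH_0$. In that case $\tau<\infty$,
\[
\lambda_*\ge\min\Big\{\frac1\tau,\frac\gamma2\Big\}\qquad\text{and}\qquad\lambda_*\Big(1-\frac{\lambda_*}\gamma\Big)\le\frac1\tau .
\]
In particular, \eqref{GSbound} implies $\|T_t\|_0\le n_\lambda(t)$ with $\lambda=\min\{\kappa_2^{-2},\gamma/2\}$.
\end{Thm}

\begin{Rm}
Assumption (R) is the only hypothesis not made in \cite{GS}. It holds in both applications of that paper, and it cannot be removed. Indeed, the uniform rotation of a circle, with $S=0$ and $P=I$, satisfies (E1)--(E3), but its semigroup is unitary.
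\end{Rm}

\subsection{Application to the $N$-particle Langevin dynamics with singular potentials}\label{ss:lang}

Let $\Phi\colon\R^{dN}\to\R\cup\{\infty\}$, $\Omega=\{\Phi<\infty\}$, $E=\Omega\times\R^{dN}$, $D=C_c^\infty(E)$ and
\[
S=\gamma(\Delta_v-v\cdot\nabla_v),\qquad A=-v\cdot\nabla_x+\nabla\Phi\cdot\nabla_v .
\]
The measure $\mu$ is the product of $\mu_\Phi=e^{-\Phi}\mathrm dx$ and the standard Gaussian. We have normalized the inverse temperature $\beta$ of \cite{GS} to $1$, by multiplying positions and velocities by $\sqrt\beta$.

\begin{AssC}
$\Phi$ is bounded from below, $e^{-\Phi}$ is a continuous probability density on $\R^{dN}$, $\Phi$ is weakly differentiable on $\Omega$, and $\nabla\Phi\in L^2(\mu_\Phi)$.
\end{AssC}

Under (C0), the closure of $(S-A,D)$ in $L^1(\mu)$ generates a semigroup satisfying (A), see \cite{CG} and \cite[Prop.~2.9, Rem.~2.10]{GS}. This is our $(T_t)_{t\ge0}$. It satisfies (E1), and (R) with $Rf(x,v)=f(x,-v)$.

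Write $G=\Delta-\nabla\Phi\cdot\nabla$. The further conditions used in \cite{GS} are:
\begin{itemize}
\item[(C1)] the operators $\partial_i\partial_j$ and $(\partial_i\Phi)\partial_j$ are Kato-bounded by $G$ on $C_c^\infty(\Omega)$;
\item[(C2)] $(G,C_c^\infty(\Omega))$ is essentially selfadjoint in $L^2(\mu_\Phi)$;
\item[(C3)] its closure has a spectral gap $m>0$.
\end{itemize}
Let $W$ be the space of all $u\in H^1_{\rm loc}(\Omega)$ with $u,\nabla u\in L^2(\mu_\Phi)$. Matrices carry the Hilbert--Schmidt norm.

\begin{Thm}\label{T:lang}
Assume (C0) and one of the following.
\begin{itemize}
\item[(i)] (C2) and (C3) hold, and $\|\nabla^2u\|^2\le h\|Gu\|^2$ for all $u\in C_c^\infty(\Omega)$.
\item[(ii)] $\Omega$ is convex, $\Phi-\frac\rho2|x|^2$ is convex on $\Omega$, and $m\|u-\mu_\Phi(u)\|^2\le\|\nabla u\|^2$ for all $u\in W$. Here $m>0$ and $\rho\le m$, and we put $h=1-\rho/m$.
\end{itemize}
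Then \eqref{PI}, and hence (a) and \eqref{averages}, hold for every $\lambda\in(0,\gamma/2]$ with
\begin{equation}\label{ratecond}
\lambda(\gamma-\lambda)+\frac{2hm\lambda}{2\gamma-\lambda}\le m .
\end{equation}
In particular,
\[
\lambda_*\ge\min\Big\{\frac\gamma2,\ \frac{m\gamma}{\gamma^2+(h+\frac12)m}\Big\}.
\]
\end{Thm}

Conditions (C1)--(C3) imply (i), so all potentials of \cite[Theo.~2.11]{GS} are covered. Case (ii) needs neither (C1) nor (C2). There the last denominator is $\gamma^2+\frac32m-\rho$, so the rate always exceeds \eqref{YWZrate}. For convex $\Phi$ and $\gamma=2\sqrt{m/3}$, condition \eqref{ratecond} gives the rate $\sqrt{m/3}\approx0.577\sqrt m$. Under strong convexity the result is optimal.

\begin{Thm}\label{T:convex}
Assume (C0), and let $\Phi-\frac m2|x|^2$ be convex on $\R^{dN}$ for some $m>0$, the value $\infty$ being allowed.
\begin{itemize}
\item[(i)] If $\gamma\ge2\sqrt m$, then $\|T_t\|_0\le\|e^{tM_{\sqrt m}}\|=n_\lambda(t)$ for all $t\ge0$, where $\lambda=\frac12\big(\gamma-\sqrt{\gamma^2-4m}\big)$. The right side of \eqref{averages} is then $2\gamma\|f\|^2/(mt)$.
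\item[(ii)] If $\gamma<2\sqrt m$, then $\|T_t\|_0\le n_{\gamma/2}(t)$ and
\[
\|T_t\|_0\le\max\Big\{\sqrt{\frac{2\sqrt m+\gamma}{2\sqrt m-\gamma}},\ 2+\sqrt3\Big\}\,e^{-\gamma t/2}\quad\text{for all }t\ge0 .
\]
\item[(iii)] If $\Phi-\frac m2|x|^2$ is invariant under the translations along some line, then $\|T_t\|_0\ge\|e^{tM_{\sqrt m}}\|$ for all $\gamma$ and $t$. For such $\Phi$, equality holds in (i), the rate in (ii) is exact, and so is the constant in (ii) if $\gamma\ge\sqrt{3m}$.
\end{itemize}
\end{Thm}

\begin{Ex}
Consider ordered particles on the line with
\[
\Phi=\frac m2|x|^2+\sum_{i<j}U(x_j-x_i)+\mathrm{const},\qquad U=\infty\text{ on }(-\infty,0].
\]
For $r>0$ let $U(r)=r^{-s}$ with $s>0$, or $U(r)=-\kappa\log r$ with $\kappa>1$ (the Dyson gas). Part (iii) applies. So the $L^2$ rate is exactly $\frac12\Re\big(\gamma-\sqrt{\gamma^2-4m}\big)$ for every $N$ and every $\gamma$.
\end{Ex}

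For reversible chains, geometric ergodicity implies an $L^2$ spectral gap \cite{RR}. Without reversibility this can fail \cite{KM}. It does hold for the Langevin dynamics.

\begin{Cor}\label{C:tv}
Assume (C0). Suppose that $T_t$ is given by Markov kernels $p_t$ with $\|p_t(z,\cdot)-\mu\|_{\rm TV}\le C(z)e^{-\lambda t}$ for all $t\ge0$, where $\lambda>0$ and $C$ is measurable and finite $\mu$-a.e. Then $\lambda_*\ge\min\{\lambda,\gamma/2\}$.
\end{Cor}

\begin{Ex}
The planar Coulomb gas
\[
\Phi=\sum_i|x_i|^2-\kappa\sum_{i<j}\log|x_i-x_j|+\mathrm{const},\qquad x_i\in\R^2,\quad\kappa>0,
\]
satisfies (C0). Its Hessian is unbounded from below, and it violates the condition of \cite{CHSG}. Lu and Mattingly \cite[Prop.~2.4, Theo.~2.5]{LM} proved that the stochastic differential equation is globally well posed and that its kernels satisfy the bound in Corollary \ref{C:tv}. By uniqueness for the martingale problem, these kernels represent $T_t$. Hence the dynamics converges exponentially in $L^2(\mu)$.
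\end{Ex}

One might hope that a spectral gap of $G$ is enough by itself. It is not.

\begin{Pp}\label{P:counter}
There is $\Phi\in C^\infty(\R)$ satisfying (C0), (C2) and (C3) such that, for all $\gamma,t>0$,
\[
\sup_{f\in H_0,\ \|f\|=1}\Big\|\frac1t\int_0^tf(X_s)\dd s\Big\|_{L^2(\mathbb P)}=1 .
\]
\end{Pp}

\begin{Rm}
We do not determine the optimal constant in Theorem \ref{T:convex}\,(ii) for $\gamma<\sqrt{3m}$. Nor do we determine the optimal rate for potentials which are only convex. The method does not distinguish between rates above $\gamma/2$.
\end{Rm}

\subsection{Application to the fiber lay-down dynamics}\label{ss:fiber}

Let $d\ge2$, $\sigma>0$, $E=\R^d\times\mathbb S^{d-1}$, $D=C_c^\infty(E)$ and
\[
S=\frac{\sigma^2}2\Delta_{\mathbb S},\qquad A=-\omega\cdot\nabla_x+\frac1{d-1}(I-\omega\otimes\omega)\nabla\Phi\cdot\nabla_\omega .
\]
Here $\Phi\colon\R^d\to\R$ is locally Lipschitz and bounded from below, and $\mu_\Phi$ is a probability measure. The measure $\mu$ is the product of $\mu_\Phi$ and the uniform distribution on the sphere. By \cite[Prop.~2.13, Sec.~3.5]{GS}, (A) and (E1) hold with $\gamma=\frac12(d-1)\sigma^2$, and $D$ is a core for $L$.

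\begin{Thm}\label{T:fiber}
Assumption (R) holds, so \eqref{PI} is necessary and sufficient for (a). Suppose that (C2) and (C3) hold and that
\[
\big\|\nabla^2u+\tfrac1{d-1}\nabla\Phi\otimes\nabla u\big\|^2\le h\|Gu\|^2\quad\text{for all }u\in C_c^\infty(\R^d).
\]
Such an $h$ exists under (C1)--(C3). Then (a) and \eqref{averages} hold for every $\lambda\in(0,\gamma/2]$ with
\[
\frac{d\,\lambda(\gamma-\lambda)}m+\frac{2d\,h\lambda}{(d+2)(d\sigma^2-\lambda)}\le1 .
\]
\end{Thm}

\section{Definitions and proofs}\label{sec:proofs}

\subsection{Basics about the damped oscillator}

Let $b\in\R$, $\delta_b=\sqrt{c^2-b^2}$, which may be imaginary, and $\theta_b=c\sinh(\delta_bt)/\delta_b$. Since $(M_b+c)^2=\delta_b^2$,
\[
e^{tM_b}=e^{-ct}\Big(\cosh\delta_bt+\frac{\sinh\delta_bt}{\delta_b}(M_b+c)\Big).
\]
Its diagonal entries are $a_b^\pm(t)=e^{-ct}(\cosh\delta_bt\pm\theta_b)$. The matrix $\operatorname{diag}(1,-1)\,e^{t(M_b+c)}$ is symmetric, with trace $2\theta_b$ and determinant $-1$. Hence
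\[
\|e^{tM_b}\|=e^{-ct}\Big(|\theta_b|+\sqrt{1+\theta_b^2}\Big).
\]
Using $|\sin y|\le y\le\sinh y$ for $y\ge0$, we read off:
\begin{align}
&\|e^{tM_b}\|\le n_\lambda(t),\qquad|a_b^\pm(t)|\le a_\lambda(t)&&\text{if }|b|\ge b_\lambda,\label{osc1}\\
&a_b^+(t)\ge e^{-(c-\delta_b)t}&&\text{if }|b|\le c,\label{osc2}\\
&\sup_{t\ge0}e^{ct}\|e^{tM_b}\|=\sqrt{1+\xi(b)}+\sqrt{\xi(b)},\quad\xi(b):=\frac{c^2}{b^2-c^2},&&\text{if }|b|>c.\label{osc3}
\end{align}
Moreover $a_0^-(t)=e^{-\gamma t}\le a_\lambda(t)\le n_\lambda(t)$, and $\int_0^\infty a_b^+(t)\dd t=\gamma/b^2$, which is $\infty$ for $b=0$. As $e^{tM_b}$ is a contraction semigroup, $t\mapsto a_b^+(|t|)$ is positive definite.

\subsection{Proofs to Section \ref{ss:abstract} (The abstract method)}

Scalar products are linear in the first argument. Invariance gives $(1,Sg)=0$ for $g\in D$, so $P1=R1=1$. We therefore regard $L,T_t,P,R$ as operators on $H_0$, and write $Z(p)=(p-L)^{-1}$.

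By (R), $L^*=RLR$. So $R$ commutes with $S$ and anticommutes with $A$, and $RL$ is selfadjoint. Also $PR=P$, whence $\|u_-\|\le\|(I-P)u\|$. In particular, $\cE_\ell(g)\ge(\gamma-\ell)\|g\|^2$ for odd $g$.

\begin{Lm}\label{L:basic}
Every $u\in D(L)$ lies in $D(\cE)$, and
\begin{equation}\label{energy}
\gamma\|(I-P)u\|^2\le\cE(u)\le-\Re(Lu,u).
\end{equation}
If $p$ is in the resolvent set and $\Re p\ge-c$, then
\begin{equation}\label{PZP}
\|Z(p)\|\le4\|PZ(p)P\|+3/c .
\end{equation}
\end{Lm}

\begin{proof}
For \eqref{energy} we may take $u$ real. The symmetric form $q(u,g)=-\frac12[(Lu,g)+(u,Lg)]$ is nonnegative on the domain of $L$, and equals $-(u,Sg)$ for $g\in D$. Thus $|(u,Sg)|^2\le q(u,u)\cE(g)$ for $g\in D$. This extends to the domain of the selfadjoint closure of $S$. The spectral theorem now gives $u\in D(\cE)$ and $\cE(u)\le q(u,u)$. The first inequality in \eqref{energy} is (E1).

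Let $u=Z(p)r$. By \eqref{energy}, $c\|u\|^2\le2c\|Pu\|^2+\|r\|\|u\|$, so $\|u\|\le2\|Pu\|+\|r\|/c$. The same holds for $Z(p)^*=RZ(\bar p)R$. Hence $\|Z\|\le2\|PZ\|+1/c$ and $\|PZ\|=\|Z^*P\|\le2\|PZ^*P\|+1/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dil}]
\textit{Step 1: A change of the spectral parameter.} For $|w|<1$ put
\[
\zeta=\frac{\gamma w}{1+w^2},\qquad p=-\frac{\gamma w^2}{1+w^2},
\]
so that
\begin{equation}\label{param}
p=-w\zeta,\qquad w(p+\gamma)=\zeta,\qquad p(p+\gamma)=-\zeta^2 .
\end{equation}
On the upper half disc, $w\mapsto\zeta$ is a conformal map onto $\{\Im\zeta>0\}$, and $w\mapsto p$ is a conformal map onto
\[
\Pi=\{\Re p>-c\}\setminus(-c,0].
\]
Let $\Im w>0$, $u\in D(L)$ and $r=(p-L)u$. By \eqref{energy}, and because $(Ru,Lu)$ is real,
\begin{align*}
\Re(u,r)&\ge\Re p\,\|u_+\|^2+\Re(p+\gamma)\|u_-\|^2,\\
\Im(Ru,r)&=-\Im p\,\big(\|u_+\|^2-\|u_-\|^2\big).
\end{align*}
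Together with \eqref{param} this gives the key inequality
\begin{equation}\label{key}
\begin{aligned}
\Im(wu_+-u_-,\,r_++wr_-)&=\Im w\,\Re(u,r)+\Re w\,\Im(Ru,r)\\
&\ge\Im(w\bar p)\|u_+\|^2+\Im\big(w(p+\gamma)\big)\|u_-\|^2\\
&=\Im\zeta\;\|wu_+-u_-\|^2 .
\end{aligned}
\end{equation}
So $p-L$ is bounded below for every $p\in\Pi$. The same is then true of its adjoint $R(\bar p-L)R$. Hence $\Pi$ lies in the resolvent set.

\textit{Step 2: A Nevanlinna function.} With $Z_{ij}=P_iZ(p)P_j$, define for $\Im\zeta>0$
\[
Y(\zeta)=(wP_+-P_-)\,Z(p)\,(P_++w^{-1}P_-)=\begin{pmatrix}wZ_{++}&Z_{+-}\\-Z_{-+}&-w^{-1}Z_{--}\end{pmatrix}.
\]
This function is holomorphic, and \eqref{key} says that $\Im(Y(\zeta)f,f)\ge\Im\zeta\,\|Y(\zeta)f\|^2$. In particular $\|Y(\zeta)\|\le1/\Im\zeta$.

If $\zeta=iy$ and $y\to\infty$, then $p\to+\infty$ and $y/p\to1$. Since $pZ(p)\to I$ strongly, \eqref{param} gives $-iyY(iy)\to I$ strongly. By Nevanlinna's theorem, $(Y(\zeta)f,f)=\int(b-\zeta)^{-1}\nu_f(\mathrm db)$ for a unique positive measure $\nu_f$ on $\R$, of mass $\|f\|^2$. Polarization yields a positive operator valued measure $F$ with $F(\R)=I$ and $\nu_f=(F(\cdot)f,f)$.

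By Naimark's theorem, $F=V^*\mathsf E(\cdot)V$ for an isometry $V$ and a spectral measure $\mathsf E$. (Both theorems can be found in \cite{AG}.) We put $K=\int b\,\mathsf E(\mathrm db)$.

\textit{Step 3: Identification of the blocks.} For real $p$ in the resolvent set we have $Z(p)^*=RZ(p)R$, that is,
\begin{equation}\label{blocks}
Z_{++}^*=Z_{++},\qquad Z_{--}^*=Z_{--},\qquad Z_{+-}^*=-Z_{-+}.
\end{equation}
Let $p>0$. Then $\zeta=iy$ and $w$ is imaginary. By \eqref{blocks}, the diagonal part of $Y(iy)$ is its skew-adjoint part $\int iy(b^2+y^2)^{-1}F(\mathrm db)$. The off-diagonal part is its selfadjoint part $\int b(b^2+y^2)^{-1}F(\mathrm db)$. Since
\[
(p-M_b)^{-1}=\frac1{b^2+p(p+\gamma)}\begin{pmatrix}p+\gamma&b\\-b&p\end{pmatrix},
\]
the relations \eqref{param} give
\[
Z_{ij}=\int\big((p-M_b)^{-1}\big)_{ij}\,P_iF(\mathrm db)P_j,\qquad i,j\in\{+,-\}.
\]
Thus $T_t$ and $\iota^*e^{tM_K}\iota$, both bounded and strongly continuous in $t$, have the same Laplace transform. So they coincide.
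\end{proof}

We record the diagonal blocks. For $t\ge0$ and, by analytic continuation, for all $p\in\Pi$,
\begin{align}
(T_tf,f)&=\int a_b^+(t)\,\nu_f(\mathrm db),&(Z(p)f,f)&=\int\frac{(p+\gamma)\,\nu_f(\mathrm db)}{b^2+p(p+\gamma)}&&(f\text{ even}),\label{even}\\
(T_tf,f)&=\int a_b^-(t)\,\nu_f(\mathrm db),&(Z(p)f,f)&=\int\frac{p\;\nu_f(\mathrm db)}{b^2+p(p+\gamma)}&&(f\text{ odd}).\label{odd}
\end{align}

\begin{Lm}\label{L:schur}
Let $0\le\ell\le c$ and $k>\ell$. Assume that
\begin{equation}\label{PIk}
k\|f\|^2\le\cE(f)+\cJ_\ell(f)\quad\text{for all even }f\in H_0\cap D(\cE).
\end{equation}
Then $-\ell$ is in the resolvent set, and $\pm(Z(-\ell)r_\pm,r_\pm)\le\|r_\pm\|^2/(k-\ell)$ for all $r\in H_0$.
\end{Lm}

\begin{proof}
It suffices to consider real functions. Let $u\in D(L)$ and $r=(-\ell-L)u$, and put $y=\cE_\ell(u_-)^{1/2}$ and $z=\|r_-\|/\sqrt{\gamma-\ell}$. By \eqref{energy},
\begin{equation}\label{s1}
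\cE(u_+)+y^2\le\ell\|u_+\|^2+(r,u).
\end{equation}
For odd $g\in D$, the identity $L^*g=Sg+Ag$ gives $(u_+,Ag)=\cE_\ell(u_-,g)-(r_-,g)$. Hence $\cJ_\ell(u_+)\le(y+z)^2$, and \eqref{PIk} yields
\begin{equation}\label{s2}
k\|u_+\|^2\le\cE(u_+)+(y+z)^2 .
\end{equation}
Adding \eqref{s1} and \eqref{s2},
\begin{equation}\label{s3}
(k-\ell)\|u_+\|^2\le(r,u)+2yz+z^2 .
\end{equation}
Suppose $\|u\|=1$ and $r\to0$ along a sequence. Then $y$ stays bounded by \eqref{s1}, so $u_+\to0$ by \eqref{s3}. Now \eqref{s1} gives $y\to0$, so $u_-\to0$, a contradiction. Thus $L+\ell$ and its adjoint $R(L+\ell)R$ are bounded below, and $L+\ell$ is invertible.

If $r$ is even, then $z=0$, and \eqref{s3} gives $(r,u)\le\|r\|^2/(k-\ell)$. If $r$ is odd, then \eqref{s1} and \eqref{s2} give
\[
-(r,u)\le\frac\ell k(y+z)^2-y^2\le\frac{\ell z^2}{k-\ell}\le\frac{\|r\|^2}{k-\ell},
\]
where we used $\ell\le\gamma-\ell$.
\end{proof}

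\begin{proof}[Proof of Theorem \ref{T:main}]
Since the elements of $PH_0$ are even, (a) implies (b).

\textit{Step 1: (b) implies (c).} Let $f$ be even with the decay required in (b), and let $0<\ell<\lambda$. By \eqref{even}, \eqref{osc2}, and \eqref{osc1} for $\lambda=c$,
\[
e^{-\ell t}\,\nu_f([-b_\ell,b_\ell])\le(T_tf,f)+(1+ct)e^{-ct}\|f\|^2 .
\]
Letting $t\to\infty$ and then $\ell\uparrow\lambda$, we get $\mathsf E((-b_\lambda,b_\lambda))Vf=0$. This property passes to the closed span, so it holds for all $f\in PH_0$. By \eqref{even}, $PZ(p)P$ stays bounded as $p\in\Pi$ tends to a point of $(-\lambda,0]$. By \eqref{PZP}, so does $Z(p)$. This proves (c).

\textit{Step 2: (c) implies (a) and \eqref{averages}.} Real $\zeta$ with $0<|\zeta|<b_\lambda$ correspond to real $w\ne0$ and $p\in(-\lambda,0)$. So $Y$ extends continuously to these $\zeta$, with selfadjoint values by \eqref{blocks}. By Stieltjes inversion, $F$ vanishes on $\{0<|b|<b_\lambda\}$. For even $f$, \eqref{even} gives $\nu_f(\{0\})=\lim_{p\downarrow0}p(Z(p)f,f)=0$.

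Let $\cK_\lambda$ be the spectral subspace of $K$ for $\{|b|\ge b_\lambda\}$. We have shown that
\begin{equation}\label{range}
\iota H_0\subset(\cK_\lambda\oplus\cK_\lambda)\oplus(\{0\}\oplus\ker K).
\end{equation}
Both summands reduce $e^{tM_K}$. On the first its norm is at most $n_\lambda(t)$, by \eqref{osc1}. On the second it equals $e^{-\gamma t}$. This proves (a).

For real $f$, (R) gives $(T_tf_+,f_-)=-(T_tf_-,f_+)$. So \eqref{even}, \eqref{odd} and \eqref{osc1} yield $(T_tf,f)\le a_\lambda(t)\|f\|^2$. By stationarity,
\begin{equation}\label{variance}
\mathbb E\Big[\Big(\int_0^tf(X_s)\dd s\Big)^2\Big]=2\int_0^t(t-s)(T_sf,f)\dd s .
\end{equation}
Since $a_\lambda\ge0$ and $\int_0^\infty a_\lambda=\gamma/b_\lambda^2$, \eqref{averages} follows.

\textit{Step 3: \eqref{PI} implies (c).} Let $0\le\ell<\lambda$. On odd functions $\cE_\ell\le\frac{\gamma-\ell}{\gamma-\lambda}\cE_\lambda$, so $\cJ_\ell\ge\frac{\gamma-\lambda}{\gamma-\ell}\cJ_\lambda$. Thus \eqref{PIk} holds with $k=\lambda(\gamma-\lambda)/(\gamma-\ell)>\ell$, and Lemma \ref{L:schur} applies.

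\textit{Step 4: (c) implies \eqref{PI} if $D$ is a core.} Let $0<\ell<\lambda$, and let $B=P_+Z(-\ell)P_+$. By \eqref{range} and \eqref{even}, $B\ge0$. Given an even $f\in H_0\cap D(\cE)$, put $u=Z(-\ell)(I+\ell B)^{-1}f$. Then $u_+=B(I+\ell B)^{-1}f$, so
\[
-Lu-\ell u_-=f,\qquad(f,u)\le\|f\|^2/\ell .
\]
Choose $u_j\in D$ converging to $u$ in the graph norm of $L$, and let $f_j=-Lu_j-\ell u_{j,-}$. Then $f_j\to f$ and $(f_j,u_j)=\cE(u_{j,+})+\cE_\ell(u_{j,-})$. We may assume $\cJ_\lambda(f)<\infty$. Since $\cJ_\ell\le\cJ_\lambda$,
\[
(f,f_j)=\cE(f,u_{j,+})+(f,Au_{j,-})\le\big(\cE(f)+\cJ_\lambda(f)\big)^{1/2}(f_j,u_j)^{1/2}.
\]
In the limit, $\ell\|f\|^2\le\cE(f)+\cJ_\lambda(f)$. Now let $\ell\uparrow\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:erg}]
If $\lambda_*>0$, then \eqref{averages} gives $\tau\le\gamma/(\lambda_*(\gamma-\lambda_*))$.

Conversely, assume that $\sigma^2$ is finite on $PH_0$, and let $f\in PH_0$. Insert \eqref{even} into \eqref{variance}. The function $t^{-1}\int_0^t(t-s)a_b^+(s)\dd s$ is nonnegative and tends to $\gamma/b^2$ as $t\to\infty$. By Fatou's lemma, $2\gamma\int b^{-2}\nu_f(\mathrm db)\le\sigma^2(f)$. Hence \eqref{even} gives
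\[
0\le(Z(p)f,f)\le\sigma^2(f)\quad\text{for }0<p\le\gamma .
\]
By polarization and uniform boundedness, the selfadjoint operators $PZ(p)P$ stay bounded as $p\downarrow0$. By \eqref{PZP}, $0$ is in the resolvent set. That set is open, so (c) holds for some $\lambda>0$, and $\lambda_*>0$.

Now \eqref{variance} gives $\sigma^2(f)=2(Z(0)f,f)$ for all real $f\in H_0$. So the numerical range of $Z(0)$, and with it the spectrum, lies in $\{\Re z\le\tau\}$. If $-\ell<0$ is in the spectrum of $L$, then $1/\ell$ is in that of $Z(0)$, and so $\ell\ge1/\tau$. Thus (c) holds with $\lambda=\min\{1/\tau,c\}$. Finally, \eqref{GSbound} gives $\tau\le\kappa_2^2$.
\end{proof}

Two more lemmas are needed for the applications. Let $\widehat D$ be the closure of $D$ in the norm $(\|g\|^2+\cE(g)+\|Ag\|^2)^{1/2}$. The supremum defining $\cJ_\ell$ does not change if $D$ is replaced by $\widehat D$. Moreover,
\begin{equation}\label{weak}
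(Lu,g)=-\cE(u,g)+(u,Ag)\quad\text{for }u\in D(L),\ g\in\widehat D .
\end{equation}

\begin{Lm}\label{L:test}
Assume that $\cE(f)\ge\gamma_2\|(I-P)f\|^2$ for all even $f\in D(\cE)$. Let $0\le\ell\le c$ and $0<k<\gamma_2$. Suppose there is a family of odd $g\in\widehat D$ such that the functions $PAg$ are dense in $PH_0$ and
\begin{equation}\label{test}
k\Big(\cE_\ell(g)+\frac{\|(I-P)Ag\|^2}{\gamma_2-k}\Big)\le\|PAg\|^2 .
\end{equation}
Then \eqref{PIk} holds. For $k=\ell=\lambda$ this is \eqref{PI}.
\end{Lm}

\begin{proof}
Let $f\in H_0\cap D(\cE)$ be even with $\cJ_\ell(f)<\infty$, and put $f'=(I-P)f$. By the Cauchy--Schwarz inequality and \eqref{test},
\[
(Pf,PAg)=(f,Ag)-(f',(I-P)Ag)\le\big(\cJ_\ell(f)+(\gamma_2-k)\|f'\|^2\big)^{1/2}k^{-1/2}\|PAg\| .
\]
By density, $k\|Pf\|^2\le\cJ_\ell(f)+(\gamma_2-k)\|f'\|^2$. Add $k\|f'\|^2$ to both sides.
\end{proof}

\begin{Lm}\label{L:const}
Assume \eqref{PIk} with $\ell=c$ and $c<k\le4c/3$, and let $\xi_0=c/(k-c)$. Then
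\[
\|T_t\|_0\le\big(\sqrt{1+\xi_0}+\sqrt{\xi_0}\big)e^{-ct}.
\]
\end{Lm}

\begin{proof}
Inequality \eqref{PI} holds with $\lambda=c$. So \eqref{range} holds with $\lambda=c$, and the resolvent formulas in \eqref{even} and \eqref{odd} extend to $p\in(-c,0)$. Let $p\downarrow-c$, and write $\nu^f=\nu_{f_+}+\nu_{f_-}$. Monotone convergence on $\{|b|\ge c\}$ and Lemma \ref{L:schur} give
\[
\int\xi(b)\,\nu^f(\mathrm db)=c\,(Z(-c)f_+,f_+)-c\,(Z(-c)f_-,f_-)\le\xi_0\|f\|^2 .
\]
Here $\xi$ is the function in \eqref{osc3}, with $\xi(0)=-1$ and $\xi(\pm c)=\infty$. In particular, $\nu^f$ does not charge $\pm c$.

Let $\phi$ be the tangent line at $\xi_0$ of the concave increasing function $\sqrt{1+\xi}+\sqrt\xi$. Since $\xi_0\ge3$,
\[
\phi(-1)=\tfrac12\sqrt{1+\xi_0}+\frac{\xi_0-1}{2\sqrt{\xi_0}}\ge1 .
\]
By \eqref{osc3}, $e^{ct}\|e^{tM_b}\|\le\phi(\xi(b))$ for $|b|>c$. On $\{0\}\oplus\ker K$ we have $e^{ct}e^{tM_K}=e^{-ct}\le\phi(\xi(0))$. Theorem \ref{T:dil} and the Cauchy--Schwarz inequality now give
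\[
e^{ct}|(T_tf,g)|\le\Big(\int\phi\circ\xi\dd\nu^f\Big)^{1/2}\Big(\int\phi\circ\xi\dd\nu^g\Big)^{1/2}\le\phi(\xi_0)\|f\|\|g\| .\qedhere
\]
\end{proof}

\subsection{Proofs to Section \ref{ss:lang} (The Langevin dynamics)}

Assume (C0). Condition (E1) is verified in \cite[Sec.~3.4]{GS}. The projection $P$ is the average over $v$, and $\cE(g)=\gamma\|\nabla_vg\|^2$. Expanding in Hermite polynomials shows that we may take $\gamma_2=2\gamma$ in Lemma \ref{L:test}. The closure in $L^1(\mu)$ of $(S+A,D)=R(S-A,D)R$ generates $RT_tR$. By \cite[Rem.~2.10]{GS} it also generates $T_t^*$. So (R) holds.

The next lemma rests on the fact that $A$ annihilates functions of the energy $\mathcal H=\Phi(x)+|v|^2/2$.

\begin{Lm}\label{L:cut}
Let $\Phi$ be locally Lipschitz on $\Omega$. If $g\in H^1_{\rm loc}(E)$ and $(1+|v|)g$, $\nabla_vg$, $Ag$ belong to $L^2(\mu)$, then $g\in\widehat D$.
\end{Lm}

\begin{proof}
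Choose a smooth $\chi\colon\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Put $\chi_j=\chi(\mathcal H/j)\chi(|x|/j)$. By (C0), $\chi_j$ is a Lipschitz function with compact support in $E$. Since $A\mathcal H=0$, we have $|A\chi_j|+|\nabla_v\chi_j|\le C|v|/j$. Hence $\chi_jg\to g$ in the norm of $\widehat D$. The coefficients of $A$ are locally bounded, so $\chi_jg\in\widehat D$ by mollification.
\end{proof}

In the semiconvex case, we let $G$ denote the selfadjoint operator associated with the form $\|\nabla u\|^2$ on $W$. The following inequality is essentially known, compare \cite{DL}. We prove the version needed here.

\begin{Lm}\label{L:bochner}
Let $\Omega$ be convex and $\Phi-\frac\rho2|x|^2$ be convex on $\Omega$. Then every $u\in D(G)$ lies in $H^2_{\rm loc}(\Omega)$, and
\[
\|\nabla^2u\|^2+\rho\|\nabla u\|^2\le\|Gu\|^2 .
\]
\end{Lm}

\begin{proof}
Exhaust $\Omega$ by an increasing sequence of smooth convex domains $\Omega_j\Subset\Omega$. By mollification choose $\Phi_j\in C^\infty(\overline{\Omega_j})$ with $\nabla^2\Phi_j\ge\rho$ and $|\Phi_j-\Phi|\le1/j$ on $\Omega_j$. Let $\|\cdot\|_j$ be the norm of $L^2(\Omega_j,e^{-\Phi_j}\mathrm dx)$.

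Put $r=u-Gu$, and let $u_j\in H^2(\Omega_j)$ solve $u_j-\Delta u_j+\nabla\Phi_j\cdot\nabla u_j=r$ with Neumann boundary condition. In the integrated Bochner (Reilly) formula the boundary term is nonnegative, because $\Omega_j$ is convex. So
\begin{equation}\label{reilly}
\|\nabla^2u_j\|_j^2+\rho\|\nabla u_j\|_j^2\le\|u_j-r\|_j^2 .
\end{equation}
The pairs $(u_j,\nabla u_j)$, extended by zero, are bounded in $L^2(\mu_\Phi)$. Every weak limit point is of the form $(\tilde u,\nabla\tilde u)$ with $\tilde u\in W$ and
\[
(\tilde u,g)+(\nabla\tilde u,\nabla g)=(r,g)\quad\text{for all }g\in W .
\]
Hence $\tilde u=u$. The convergence is strong, because
\[
\|u_j\|_j^2+\|\nabla u_j\|_j^2=(r,u_j)_j\to(r,u)=\|u\|^2+\|\nabla u\|^2 .
\]
The claim follows from \eqref{reilly} by weak lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lang}]
Let $u\in C_c^\infty(\Omega)$ in case (i), and $u\in D(G)$ in case (ii). In both cases the functions $Gu$ are dense in $PH_0$, and $m\|\nabla u\|^2\le\|Gu\|^2$. The odd function $g=v\cdot\nabla u$ satisfies
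\[
Ag=-Gu-(v\otimes v-I):\nabla^2u .
\]
Therefore
\[
PAg=-Gu,\qquad\|(I-P)Ag\|^2=2\|\nabla^2u\|^2,\qquad\cE_\ell(g)=(\gamma-\ell)\|\nabla u\|^2 .
\]
In case (i), $g\in\widehat D$ follows by a cutoff in $v$, since $\nabla\Phi\in L^2(\mu_\Phi)$. In case (ii), $\Phi$ is locally Lipschitz on $\Omega$, and $g\in\widehat D$ by Lemmas \ref{L:cut} and \ref{L:bochner}. Condition \eqref{test} now reads
\begin{equation}\label{testL}
k(\gamma-\ell)\|\nabla u\|^2+q\|\nabla^2u\|^2\le\|Gu\|^2,\qquad q=\frac{2k}{2\gamma-k}.
\end{equation}

Take $k=\ell=\lambda$, so that $q\le2/3$. In case (i), \eqref{testL} is immediate from \eqref{ratecond}. In case (ii), \eqref{ratecond} says that $\lambda(\gamma-\lambda)-q\rho\le(1-q)m$. By Lemma \ref{L:bochner}, the left side of \eqref{testL} is then at most
\[
q\|Gu\|^2+(1-q)m\|\nabla u\|^2\le\|Gu\|^2 .
\]
So Lemma \ref{L:test} gives \eqref{PI}.

For the last assertion, note that \eqref{ratecond} follows from $\lambda(\gamma/m+h/\gamma)\le1-\lambda/(2\gamma)$, that is, from $\lambda\le m\gamma/(\gamma^2+(h+\frac12)m)$.
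\end{proof}

To see that (C1)--(C3) imply (i), extend the Kato bound for $\nabla^2$ to the closure of $G$. Apply it to $u-\mu_\Phi(u)$, and use $m\|u-\mu_\Phi(u)\|\le\|Gu\|$.

\begin{proof}[Proof of Theorem \ref{T:convex}]
Lemma \ref{L:bochner} gives $\|Gu\|^2\ge m(-Gu,u)$ on $D(G)$. So the spectrum of $-G$ lies in $\{0\}\cup[m,\infty)$, and its kernel consists of the constants. Hence Theorem \ref{T:lang}\,(ii) applies with $\rho=m$ and $h=0$, and \eqref{ratecond} becomes $\lambda(\gamma-\lambda)\le m$. This proves (i) and the first bound in (ii).

Let $c<\sqrt m$, $\ell=c$ and $k=\min\{m/c,\,4c/3\}$. Then $k>c$, $k(\gamma-\ell)\le m$ and $q\le1$. So \eqref{testL} follows from Lemma \ref{L:bochner}. Lemmas \ref{L:test} and \ref{L:const} give the second bound in (ii), since $\xi_0=\max\{c^2/(m-c^2),\,3\}$.

For (iii), let $e$ be a unit vector along the line. The functions $g_1=\sqrt m\,e\cdot x$ and $g_2=e\cdot v$ are orthonormal in $H_0$. They belong to $\widehat D$ by Lemma \ref{L:cut}. By \eqref{weak},
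\[
L^*g_1=-\sqrt m\,g_2,\qquad L^*g_2=\sqrt m\,g_1-\gamma g_2 .
\]
So $T_t^*$ acts on their span as $e^{tM_{\sqrt m}}$. The remaining claims follow from \eqref{osc3}, because $c^2/(m-c^2)\ge3$ if $\sqrt{3m}\le\gamma<2\sqrt m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:tv}]
Let $E_j=\{(x,v):C(x,v)+C(x,-v)\le j\}$. If $f\in H_0$ is even, bounded and vanishes outside some $E_j$, then $|(T_tf,f)|\le2j\|f\|_\infty^2e^{-\lambda t}$. Such functions are dense among the even elements of $H_0$. So Theorem \ref{T:main}\,(b) holds with $\min\{\lambda,c\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:counter}]
The potential has barriers so thin that $G$ does not notice them, and so high that they trap the particle. Take $\psi\in C_c^\infty((-1,1))$ with $0\le\psi\le1$ and $\psi(0)=1$, and put
\[
\Phi(x)=\mathrm{const}+\frac{x^2}2+\sum_{j\ge1}3j\,\psi\big(e^{4j}(x-j)\big).
\]
Condition (C0) holds since $\sum_jj^2e^{8j-(j-1)^2/2}<\infty$. Condition (C2) holds for every smooth potential on $\R$, see \cite[Sec.~3.2]{BGL}. For $x>0$ we have
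\[
\mu_\Phi((x,\infty))\le Ce^{-x^2/2},\qquad\int_0^xe^{\Phi(y)}\dd y\le C\Big(1+\sum_{j\ge1}e^{-j}\Big)e^{x^2/2},
\]
and likewise on the negative axis. The product of the two left sides is thus bounded. By Muckenhoupt's criterion \cite[Theo.~4.5.1]{BGL}, this implies (C3).

Let $\chi\colon\R\to[0,1]$ be smooth with $\chi=1$ on $(-\infty,-2]$ and $\chi=0$ on $[-1,\infty)$. Put
\[
f_j=\mathbf 1_{\{x>j\}}\,\chi\big(\mathcal H-\Phi(j)\big).
\]
The second factor vanishes near $\{x=j\}$. So $f_j\in D$ and $Af_j=0$. The function $Lf_j=Sf_j$ is supported where $\mathcal H\ge\Phi(j)-2$ and $x^2+v^2\le j^2+6j$, and there it is $O(1+v^2)$. Therefore
\[
\|Lf_j\|^2\le Cj^6e^{-j^2/2-3j}.
\]
For $j\ge2$ we have $f_j=1$ on $[j+\frac14,j+\frac12]\times[-1,1]$. Hence $\|f_j\|^2\ge C^{-1}e^{-j^2/2-j/2}$. Also $\mu(f_j)^2\le\mu_\Phi((j,\infty))\|f_j\|^2=o(\|f_j\|^2)$.

So the centered and normalized functions $\bar f_j$ satisfy $L\bar f_j\to0$. Consequently $(T_s\bar f_j,\bar f_j)\to1$ uniformly for $s\in[0,t]$, and \eqref{variance} gives the claim.
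\end{proof}

\subsection{Proofs to Section \ref{ss:fiber} (The fiber lay-down dynamics)}

\begin{proof}[Proof of Theorem \ref{T:fiber}]
Let $Rf(x,\omega)=f(x,-\omega)$. Then $R(S-A)R=S+A$ on $D$. The closure of this operator is m-dissipative and contained in $L^*$, hence equal to $L^*$. This proves (R). The existence of $h$ under (C1)--(C3) follows as for the Langevin dynamics.

The eigenvalue of $-\Delta_{\mathbb S}$ on spherical harmonics of degree two is $2d$, so $\gamma_2=d\sigma^2$. For $u\in C_c^\infty(\R^d)$ let $g=\omega\cdot\nabla u\in D$ and $Q=\nabla^2u+\frac1{d-1}\nabla\Phi\otimes\nabla u$. Then
\[
Sg=-\gamma g,\qquad Ag=-\tfrac1dGu-\big(\omega\otimes\omega-\tfrac1dI\big):Q .
\]
The last term has mean zero over the sphere, and its square has mean at most $2|Q|^2/(d(d+2))$. Hence $PAg=-Gu/d$, and
\[
\|g\|^2=\frac{\|\nabla u\|^2}d\le\frac dm\|PAg\|^2,\qquad\|(I-P)Ag\|^2\le\frac{2dh}{d+2}\|PAg\|^2 .
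\]
The functions $Gu$ are dense in $PH_0$ by (C2) and (C3). Lemma \ref{L:test} with $k=\ell=\lambda$ finishes the proof.
\end{proof}

\begin{thebibliography}{AAMN24}

\bibitem[AAMN24]{AAMN} D.~Albritton, S.~Armstrong, J.-C.~Mourrat, and M.~Novack. Variational methods for the kinetic Fokker--Planck equation. \emph{Anal. PDE}, 17, 2024.

\bibitem[AG93]{AG} N.~I. Akhiezer and I.~M. Glazman. \emph{Theory of linear operators in Hilbert space}. Dover, New York, 1993.

\bibitem[ASS22]{ASS} A.~Arnold, C.~Schmeiser, and B.~Signorello. Propagator norm and sharp decay estimates for Fokker--Planck equations with linear drift. \emph{Commun. Math. Sci.}, 20, 2022.

\bibitem[BFLS22]{BFLS} \'E.~Bernard, M.~Fathi, A.~Levitt, and G.~Stoltz. Hypocoercivity with Schur complements. \emph{Ann. H. Lebesgue}, 5, 2022.

\bibitem[BGL14]{BGL} D.~Bakry, I.~Gentil, and M.~Ledoux. \emph{Analysis and geometry of Markov diffusion operators}. Springer, 2014.

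\bibitem[CG10]{CG} F.~Conrad and M.~Grothaus. Construction, ergodicity and rate of convergence of $N$-particle Langevin dynamics with singular potentials. \emph{J. Evol. Equ.}, 10:623--662, 2010.

\bibitem[Cha23]{Cha} S.~Chatterjee. Spectral gap of nonreversible Markov chains. arXiv preprint, 2023.

\bibitem[CHSG21]{CHSG} E.~Camrud, D.~P. Herzog, G.~Stoltz, and M.~Gordina. Weighted $L^2$-contractivity of Langevin dynamics with singular potentials. arXiv:2104.10574, 2021.

\bibitem[CLW23]{CLW} Y.~Cao, J.~Lu, and L.~Wang. On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics. \emph{Arch. Ration. Mech. Anal.}, 247, 2023.

\bibitem[DL04]{DL} G.~Da~Prato and A.~Lunardi. Elliptic operators with unbounded drift coefficients and Neumann boundary condition. \emph{J. Differential Equations}, 198, 2004.

\bibitem[DMS15]{DMS} J.~Dolbeault, C.~Mouhot, and C.~Schmeiser. Hypocoercivity for linear kinetic equations conserving mass. \emph{Trans. Amer. Math. Soc.}, 367, 2015.

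\bibitem[EL26]{EL} A.~Eberle and F.~L\"orler. Relaxation times of non-reversible Markov processes. arXiv:2607.10801, 2026.

\bibitem[FLL26]{FLL} Z.~Fan, B.~Li, and J.~Lu. Sharp hypocoercive convergence estimates for underdamped Langevin dynamics via the modified $L^2$ method. arXiv:2604.10068, 2026.

\bibitem[FS05]{FS} A.~Figotin and J.~H. Schenker. Spectral theory of time dispersive and dissipative systems. \emph{J. Stat. Phys.}, 118, 2005.

\bibitem[GK08]{GK} M.~Grothaus and A.~Klar. Ergodicity and rate of convergence for a nonsectorial fiber lay-down process. \emph{SIAM J. Math. Anal.}, 40:968--983, 2008.

\bibitem[GM13]{GM} S.~Gadat and L.~Miclo. Spectral decompositions and $L^2$-operator norms of toy hypocoercive semi-groups. \emph{Kinet. Relat. Models}, 6, 2013.

\bibitem[GS15]{GS} M.~Grothaus and P.~Stilgenbauer. A hypocoercivity related ergodicity method with rate of convergence for singularly distorted degenerate Kolmogorov equations and applications. arXiv preprint, June 2015.

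\bibitem[HHS10]{HHS} F.~H\'erau, M.~Hitrik, and J.~Sj\"ostrand. Tunnel effect and symmetries for Kramers--Fokker--Planck type operators. arXiv:1007.0838, 2010.

\bibitem[HM17]{HM} D.~P. Herzog and J.~C. Mattingly. Ergodicity and Lyapunov functions for Langevin dynamics with singular potentials. arXiv:1711.02250, 2017.

\bibitem[KM09]{KM} I.~Kontoyiannis and S.~P. Meyn. Geometric ergodicity and the spectral gap of non-reversible Markov chains. arXiv:0906.5322, 2009.

\bibitem[LM19]{LM} Y.~Lu and J.~C. Mattingly. Geometric ergodicity of Langevin dynamics with Coulomb interactions. arXiv:1902.00602, 2019.

\bibitem[RR97]{RR} G.~O. Roberts and J.~S. Rosenthal. Geometric ergodicity and hybrid Markov chains. \emph{Electron. Commun. Probab.}, 2, 1997.

\bibitem[Xu26]{Xu} R.~Xu. Singular-value gap of nonreversible Markov processes. arXiv:2606.01683, 2026.

\bibitem[YWZ26]{YWZ} X.~Ye, Y.~Wang, and Z.~Zhang. Asymptotic variance and quantitative central limit theorem for underdamped Langevin dynamics on Riemannian manifolds. arXiv:2611.40263, 2026.

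\end{thebibliography}
\end{document}
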